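\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On the unimodality of the free Gamma distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Haagerup and Thorbj{\o}rnsen
that the free Gamma distribution $\nu_\alpha$ has a strictly unimodal
density, analytic in the interior of its support, and we recover the
asymptotics of this density. Unimodality is deduced, without
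differentiation, from the facts that $1/t$ is convex and $\e^{-t}$ is
decreasing. The same argument applies to all freely selfdecomposable
laws.
\end{abstract}

\section{Introduction}

For $\alpha>0$, the free Gamma distribution $\nu_\alpha$ is the image
of the classical Gamma distribution with parameter $\alpha$ under the
Bercovici--Pata bijection \cite{BP}. Haagerup and Thorbj{\o}rnsen
\cite[Theorems~3.8 and~5.3]{HaT} proved that $\nu_\alpha$ has support
$[s_\alpha,\infty)$ for some $s_\alpha>0$, and that it has a continuous
density $f_\alpha$ which is analytic on $(s_\alpha,\infty)$, strictly
increasing from $s_\alpha$ to its mode, and strictly decreasing
thereafter. The density is given by
\begin{equation}\label{density}
f_\alpha(P_\alpha(x))=\frac1\pi\,\frac{v_\alpha(x)}{x^2+v_\alpha(x)^2},
\qquad
P_\alpha(x)=2x+\alpha-\alpha\int_0^\infty
\frac{t^2\e^{-t}\,\dd t}{(x-t)^2+v_\alpha(x)^2}
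\end{equation}
for $x\ge-c_\alpha$. Here $v_\alpha$ is the function whose graph,
starting at the point $-c_\alpha$ of the negative axis, is the level
curve $\Phi=1$ of
\[
\Phi(z)=\alpha\int_0^\infty\frac{t\e^{-t}}{|z-t|^2}\,\dd t .
\]
They also determined the behavior of $f_\alpha$ at both ends of the
support and as $\alpha\downarrow0$. The present paper gives shorter
proofs of all these results.

Unimodality in free probability was first established by Biane, for
the stable laws, in the appendix to \cite{BP}. The proof in \cite{HaT}
counts the solutions of $\Phi(R\sin(\theta)\e^{\ri\theta})=1$ by
differentiating twice in $\cos\theta$, and it exploits the exponential
form of the L\'evy density. Hasebe and Thorbj{\o}rnsen \cite{HeT}
extended the count to freely selfdecomposable laws with smooth L\'evy
densities, by a sign analysis of two derivatives on three intervals,
and they reached the general case by approximation. The method is
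developed further in \cite{HS}.

We replace these calculations by the following observation. Any two
points $z_0,z_1$ of the upper half-plane are joined by a path
$(z_\lambda)$ such that
\begin{equation}\label{path}
|z_\lambda-t|^2=(1-\lambda)|z_0-t|^2+\lambda|z_1-t|^2,
\qquad(t\in\R,\ \lambda\in[0,1]).
\end{equation}
Let $z_0,z_1$ lie on the curve $\Phi=1$. Since $1/t$ is convex,
$\Phi\le1$ along the path. Since $\e^{-t}$ is decreasing, $\Phi$
decreases along rays from $0$, so the curve runs between the path and
the origin. The density is the value of $\im(z)/(\pi|z|^2)$ on the
curve. By \eqref{path} this quantity exceeds the smaller of its two
end values along the path, and it only grows when $z$ moves towards
$0$. Hence the density has no dip.

The path \eqref{path} is a hyperbolic geodesic, so the argument
combines hyperbolic convexity with starlikeness. Each of these has
been studied before. Hyperbolic convexity of related sublevel sets in
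the disc was proved by Solynin \cite{So}, applied to nonlinear
resolvents in \cite{ESS} and extended in \cite{EG}. Starlike and
horizontally convex ranges of Cauchy transforms are related to
selfdecomposability and unimodality in \cite{FHS}. We use none of
these results, and we have not found the two properties combined to
prove unimodality.

For absolute continuity we claim no new idea. We use the inversion
method of Biane \cite{Bi}, which was developed in general by Belinschi
and Bercovici \cite{BB} and by Huang (see the account in
\cite[Section~2]{BWZ}). In our case it is short enough to be proved in
full. It needs neither non-tangential limits nor any prior study of
$v_\alpha$ and $P_\alpha$. The estimates in the appendix of
\cite{HaT} are replaced by one rotation of a contour.

Section~\ref{background} fixes notation and states the standard facts
that we use. Absolute continuity and formula \eqref{density} are
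proved in Section~\ref{abscont}, and the ends of the support are
treated in Section~\ref{limits}. Section~\ref{unimodality}, which is
independent of Section~\ref{limits}, contains the proof of unimodality
and its extension to the theorem of \cite{HeT}. The limit
$\alpha\downarrow0$ is the subject of Section~\ref{small}.

\section{Background}\label{background}

\subsection{Free infinite divisibility}

Let $\C^+$ be the open upper half-plane. For a probability measure
$\nu$ on $\R$ we write $G(\zeta)=\int_\R(\zeta-t)^{-1}\nu(\dd t)$ and
$F=1/G$. Then $F$ is an analytic map of $\C^+$ into itself.

Let $a\ge0$, $\eta\in\R$, and let $\rho$ be a L\'evy measure. By the
free L\'evy--Khintchine representation \cite{BV}, the freely
infinitely divisible law $\nu$ with free characteristic triplet
$(a,\rho,\eta)$ is characterized by the property that
\begin{equation}\label{LK}
H(z)=z+\eta+\frac az+\int_\R\Big(\frac{tz}{z-t}-t1_{[-1,1]}(t)\Big)
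\rho(\dd t),\qquad(z\in\C^+),
\end{equation}
is a right inverse of $F$ on a truncated cone in $\C^+$. Thus
$H\circ F$ is the identity on a non-empty open set, and therefore
\begin{equation}\label{inverse}
H(F(\zeta))=\zeta,\qquad(\zeta\in\C^+).
\end{equation}
Put $\sigma(\dd t)=a\delta_0(\dd t)+t^2\rho(\dd t)$. Taking imaginary
parts in \eqref{LK} gives
\begin{equation}\label{imH}
\im H(z)=\im(z)\,(1-\Phi(z)),\qquad\text{where}\quad
\Phi(z)=\int_\R\frac{\sigma(\dd t)}{|z-t|^2}.
\end{equation}

\subsection{The free Gamma distributions}

The Bercovici--Pata bijection preserves triplets. So $\nu_\alpha$ has
$a=0$, $\rho(\dd t)=\alpha t^{-1}\e^{-t}1_{(0,\infty)}(t)\,\dd t$ and
$\eta=\alpha\int_0^1\e^{-t}\,\dd t$. In this case
$\sigma(\dd t)=\alpha t\e^{-t}1_{(0,\infty)}(t)\,\dd t$ has total mass
$\alpha$, and
\begin{equation}\label{H}
H(z)=z+\alpha zg(z)=z+\alpha+\int_0^\infty\frac{\sigma(\dd t)}{z-t},
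\qquad\text{where}\quad g(z)=\int_0^\infty\frac{\e^{-t}}{z-t}\,\dd t.
\end{equation}
This function is analytic on $\C\setminus[0,\infty)$, and \eqref{imH}
holds there. Except in Proposition~\ref{selfdec}, the symbols
$G,F,H,\Phi,\sigma$ will refer to $\nu_\alpha$.

\subsection{Stieltjes inversion}\label{stieltjes}

For $\epsilon>0$ the function
$\xi\mapsto-\frac1\pi\im G(\xi+\ri\epsilon)$ is the Poisson integral
of $\nu$. It is the density of a probability measure which tends
weakly to $\nu$ as $\epsilon\downarrow0$. Hence, if $G$ extends
continuously to $\C^+\cup\R$, then $\nu$ has the continuous density
$-\frac1\pi\im G(\xi)$. We also use that the Poisson integral of a
bounded non-negative function is at most the supremum of that
function, and converges to the function at its points of continuity.

\section{Absolute continuity of $\nu_\alpha$}\label{abscont}

The function $\Phi$ is infinite on $[0,\infty)$, and on $(-\infty,0)$
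it increases strictly and continuously from $0$ to $\infty$. Define
$c_\alpha>0$, $s_\alpha$ and $D$ by
\[
\Phi(-c_\alpha)=1,\qquad s_\alpha=H(-c_\alpha),\qquad
D=\{z\in\C^+\cup\R\mid\Phi(z)\le1\}.
\]
The set $D$ is closed by Fatou's lemma, and
$D\cap\R=(-\infty,-c_\alpha]$. In particular $0\notin D$. The
Cauchy--Schwarz inequality and \eqref{H} give
\begin{equation}\label{bounded}
|H(z)-z-\alpha|\le\sqrt\alpha,\qquad(z\in D).
\end{equation}
For $z,w\in D$ we have $H(z)-H(w)=(z-w)q(z,w)$ and $H'(z)=q(z,z)$,
where
\[
q(z,w)=1-\int_0^\infty\frac{\sigma(\dd t)}{(z-t)(w-t)}.
\]

\begin{lemma}\label{homeo}
\begin{enumerate}
\item If $z,w\in D$, then $\re q(z,w)>0$, unless $z=w\in\R$.
\item $H$ is a homeomorphism of $D$ onto $\C^+\cup\R$, and its inverse
extends $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Expanding the square shows that
\[
2\re q(z,w)=2-\Phi(z)-\Phi(w)
+\int_0^\infty\Big|\frac1{z-t}-\frac1{\bar w-t}\Big|^2\sigma(\dd t).
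\]
This is positive unless $z=\bar w$, which in $D$ means that $z=w\in\R$.

(ii) The continuous map $H\colon D\to\C^+\cup\R$ is injective by (i)
and proper by \eqref{bounded}. So it is a homeomorphism onto a closed
set. If $\zeta\in\C^+$, then \eqref{inverse} and \eqref{imH} show that
$F(\zeta)\in D$ and $H(F(\zeta))=\zeta$. Thus the closed set $H(D)$
contains $\C^+$, and the inverse map agrees with $F$ there.
\end{proof}

From now on $F$ denotes the extended map $\C^+\cup\R\to D$. On the
negative axis $H'=1-\Phi$, so by \eqref{bounded} $H$ maps $D\cap\R$
onto $(-\infty,s_\alpha]$. Together with \eqref{imH} this shows that
\begin{equation}\label{curve}
F(\xi)\in\R\ \text{ if }\xi\le s_\alpha,\qquad
F(\xi)\in\C^+\text{ and }\Phi(F(\xi))=1\ \text{ if }\xi>s_\alpha.
\end{equation}

\begin{theorem}\label{thm-abscont}
Let $\alpha>0$.
\begin{enumerate}
\item $\nu_\alpha$ is absolutely continuous, with the continuous density
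\begin{equation}\label{f}
f_\alpha(\xi)=\frac1\pi\,\frac{\im F(\xi)}{|F(\xi)|^2},\qquad(\xi\in\R).
\end{equation}
\item $f_\alpha(\xi)>0$ if and only if $\xi>s_\alpha$, so that
$\nu_\alpha$ has support $[s_\alpha,\infty)$.
\item $f_\alpha$ is analytic on $(s_\alpha,\infty)$.
\item For $x>-c_\alpha$ there is a unique $v_\alpha(x)>0$ with
$\Phi(x+\ri v_\alpha(x))=1$. If we put $v_\alpha(-c_\alpha)=0$, then
$P_\alpha(x)=H(x+\ri v_\alpha(x))$ is an increasing homeomorphism of
$[-c_\alpha,\infty)$ onto $[s_\alpha,\infty)$, and \eqref{density} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $0\notin D$, the function $G=1/F$ is continuous on
$\C^+\cup\R$, and Stieltjes inversion applies.

(ii) This follows from \eqref{curve} and \eqref{f}.

(iii) If $\xi>s_\alpha$, then $H'(F(\xi))\ne0$ by
Lemma~\ref{homeo}(i). Being continuous, $F$ agrees near $\xi$ with an
analytic local inverse of $H$.

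(iv) For distinct real $\xi,\xi'$ we have
\[
\frac{\re F(\xi)-\re F(\xi')}{\xi-\xi'}=\re\frac1{q(F(\xi),F(\xi'))}>0.
\]
In view of \eqref{bounded}, $\re F$ is therefore an increasing
homeomorphism of $[s_\alpha,\infty)$ onto $[-c_\alpha,\infty)$. Write
$F(\xi)=x+\ri y$ for $\xi\ge s_\alpha$. Then $\Phi(x+\ri y)=1$, and
this determines $y\ge0$, as $\Phi(x+\ri y)$ decreases strictly with
$y$. So $y=v_\alpha(x)$ and $\xi=P_\alpha(x)$. The first formula in
\eqref{density} is now \eqref{f}. The second is the real part of
\eqref{H}, simplified by means of $\Phi(x+\ri y)=1$.
\end{proof}

\section{Behavior at the ends of the support}\label{limits}

One estimate will serve both for $\xi\to\infty$ and for
$\alpha\downarrow0$.

\begin{lemma}\label{estimate}
Let $\xi\in\R$ and $F(\xi)=x+\ri y$. If $x>0$, then
\[
|\xi-\alpha-x|\le\frac{3\alpha}{x}\qquad\text{and}\qquad
|y-\pi\alpha x\e^{-x}|\le\frac{4\alpha}{x^2}\,y.
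\]
\end{lemma}

\begin{proof}
Let $L$ be the ray $\arg t=-\pi/4$, oriented away from $0$, and put
\[
\psi(z)=\alpha\int_L\frac{t\e^{-t}}{z-t}\,\dd t,\qquad(z\in\C\setminus L).
\]
By Cauchy's theorem $\psi(z)=H(z)-z-\alpha$ on $\C^+$. Thus
$-\frac1\pi\im\psi$ is the Poisson integral of $\sigma$, and so
$\im\psi(x)=-\pi\alpha x\e^{-x}$. If $\im z\ge0$ and $t\in L$, then
$|z-t|\ge|z|/\sqrt2$. Since $\int_L|t\e^{-t}|\,|\dd t|=2$, it follows
that
\[
|\psi(z)|\le3\alpha/|z|,\qquad|\psi'(z)|\le4\alpha/|z|^2,
\qquad(\im z\ge0,\ z\ne0).
\]
Now $\xi=x+\ri y+\alpha+\psi(x+\ri y)$. The real part of this equation
gives the first estimate. The imaginary part reads
$y-\pi\alpha x\e^{-x}=\im\big(\psi(x)-\psi(x+\ri y)\big)$, which gives
the second.
\end{proof}

\begin{proposition}\label{tail}
We have $f_\alpha(\xi)\sim\alpha\e^{\alpha}\xi^{-1}\e^{-\xi}$, both as
$\xi\to\infty$ for fixed $\alpha$, and as $\alpha\downarrow0$ for fixed
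$\xi>0$.
\end{proposition}

\begin{proof}
Write $F(\xi)=x+\ri y$. In either limit \eqref{bounded} gives
$F(\xi)/\xi\to1$, so that $x\sim\xi$, $\alpha/x\to0$ and
$\alpha/x^2\to0$. Lemma~\ref{estimate} yields $x=\xi-\alpha+o(1)$ and
$y\sim\pi\alpha x\e^{-x}$. Insert this in \eqref{f}.
\end{proof}

The lower end is handled by Taylor's formula and the differential
equation for $H$ found in \cite{HaT}.

\begin{proposition}\label{edge}
\begin{enumerate}
\item $s_\alpha>c_\alpha^2>0$.
\item $s_\alpha$ is strictly increasing in $\alpha$, with limits $0$ as
$\alpha\downarrow0$ and $\infty$ as $\alpha\to\infty$.
\item $\displaystyle f_\alpha(\xi)\sim
\frac{\sqrt2}{\pi c_\alpha\sqrt{s_\alpha-c_\alpha^2}}\sqrt{\xi-s_\alpha}$
as $\xi\downarrow s_\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Integration by parts gives $g'(z)=z^{-1}-g(z)$, and hence
$H'(z)=\alpha+z+(z^{-1}-1)H(z)$. Differentiating, and using that
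$H'(-c_\alpha)=1-\Phi(-c_\alpha)=0$, we get
$H''(-c_\alpha)=1-s_\alpha/c_\alpha^2$. On the other hand
$H''(x)=2\int(x-t)^{-3}\sigma(\dd t)<0$ for all $x<0$.

(ii) By the concavity just noted,
$s_\alpha=\max_{x<0}\,(x+\alpha xg(x))$. Since $0<xg(x)<1$ for $x<0$,
this maximum increases strictly with $\alpha$, is less than $\alpha$,
and tends to $\infty$ with $\alpha$.

(iii) As $\xi\downarrow s_\alpha$ we have $F(\xi)\to-c_\alpha$ within
$\C^+$, and $\xi-s_\alpha\sim\frac12H''(-c_\alpha)(F(\xi)+c_\alpha)^2$.
Therefore
\[
\frac{F(\xi)+c_\alpha}{\sqrt{\xi-s_\alpha}}\longrightarrow
\frac{\ri\sqrt2\,c_\alpha}{\sqrt{s_\alpha-c_\alpha^2}},
\]
and the claim follows from \eqref{f}.
\end{proof}

\section{Unimodality}\label{unimodality}

We first construct the path announced in the introduction.

\begin{lemma}\label{geodesic}
Distinct points $z_0,z_1$ of $\C^+$ are joined by a unique path
$(z_\lambda)_{\lambda\in[0,1]}$ in $\C^+$ satisfying \eqref{path}. It
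is continuous, and
\begin{equation}\label{concave}
\im z_\lambda>(1-\lambda)\im z_0+\lambda\im z_1,\qquad(0<\lambda<1).
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{path} is a monic real quadratic polynomial in
$t$ without real zeros, so \eqref{path} says that
$z_\lambda=x_\lambda+\ri y_\lambda$ is its zero in $\C^+$. This zero
depends continuously on $\lambda$. Taking $t=x_\lambda$ we find that
\[
y_\lambda^2\ge(1-\lambda)y_0^2+\lambda y_1^2
\ge\big((1-\lambda)y_0+\lambda y_1\big)^2.
\]
For $0<\lambda<1$ the first inequality is strict if $x_0\ne x_1$, and
the second is strict if $y_0\ne y_1$.
\end{proof}

\begin{lemma}\label{key}
Let $\Psi\colon\C^+\to\R$ be a function such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\kappa\mapsto\Psi(\kappa z)$ is strictly decreasing on
$(0,\infty)$ for every $z$ in $\C^+$;
\item $\Psi(z_\lambda)\le(1-\lambda)\Psi(z_0)+\lambda\Psi(z_1)$ along
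every path from Lemma~\ref{geodesic}.
\end{enumerate}
Let $\gamma$ be a continuous injective map of an open interval into
$\{\Psi=1\}$, and suppose that $h=\im(\gamma)/|\gamma|^2$ attains its
maximum at $\omega$. Then $h$ is strictly increasing to the left of
$\omega$ and strictly decreasing to the right of $\omega$.
\end{lemma}

\begin{proof}
It suffices to show that
\begin{equation}\label{nodip}
h(\xi)>\min\{h(\xi_0),h(\xi_1)\}\qquad\text{whenever }\xi_0<\xi<\xi_1,
\end{equation}
as one sees by taking $\xi_1=\omega$ or $\xi_0=\omega$. Put
$z_0=\gamma(\xi_0)$ and $z_1=\gamma(\xi_1)$.

By (a), a ray from $0$ meets $\{\Psi=1\}$ at most once. So the
continuous function $\arg\gamma$ is injective, and hence strictly
monotone. The path from $z_0$ to $z_1$ must therefore cross the ray
through $\gamma(\xi)$, say $z_\lambda=\kappa\gamma(\xi)$ with
$0<\lambda<1$ and $\kappa>0$. By (b) we have
$\Psi(z_\lambda)\le1=\Psi(\gamma(\xi))$, so $\kappa\ge1$ by (a). Using
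\eqref{concave}, and \eqref{path} with $t=0$, we obtain
\[
h(\xi)=\kappa\,\frac{\im z_\lambda}{|z_\lambda|^2}
>\frac{(1-\lambda)\im z_0+\lambda\im z_1}{(1-\lambda)|z_0|^2+\lambda|z_1|^2}
\ge\min\{h(\xi_0),h(\xi_1)\}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm-unimodal}
For every $\alpha>0$ there is an $\omega_\alpha>s_\alpha$ such that
$f_\alpha$ increases strictly on $[s_\alpha,\omega_\alpha]$ and
decreases strictly on $[\omega_\alpha,\infty)$.
\end{theorem}

\begin{proof}
The continuous function $f_\alpha$ vanishes at $s_\alpha$, and it
tends to $0$ at $\infty$ by \eqref{bounded} and \eqref{f}. So it
attains its maximum at some $\omega_\alpha>s_\alpha$. In view of
\eqref{curve} and \eqref{f}, the theorem follows from Lemma~\ref{key}
with $\Psi=\Phi$ and $\gamma=F|_{(s_\alpha,\infty)}$. Condition (a)
holds because the substitution $t=\kappa u$ gives
\[
\Phi(\kappa z)=\alpha\int_0^\infty\frac{u\e^{-\kappa u}}{|z-u|^2}\,\dd u.
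\]
Condition (b) follows by applying the convex function $r\mapsto1/r$ to
\eqref{path} and integrating against $\sigma$.
\end{proof}

The proof used only that $\e^{-t}$ is decreasing, and it gives the
theorem of Hasebe and Thorbj{\o}rnsen \cite{HeT} with little extra
work. We quote two facts for this. A law is freely selfdecomposable if
and only if it is freely infinitely divisible with
$\rho(\dd t)=|t|^{-1}k(t)\,\dd t$, where $k$ is non-decreasing on
$(-\infty,0)$ and non-increasing on $(0,\infty)$ (see \cite{BT} and
\cite[Section~2.2]{HeT}). A weak limit of unimodal laws is unimodal
\cite[\S32, Theorem~4]{GK}. Here a law is called unimodal if its
distribution function is convex to the left of some point and concave
to the right of it.

\begin{proposition}\label{selfdec}
Every freely selfdecomposable law $\nu$ is unimodal.
\end{proposition}

\begin{proof}
Let $F$ and $\Phi$ belong to $\nu$, and fix $\epsilon>0$. By
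\eqref{inverse} and \eqref{imH}, the map
$\gamma(\xi)=F(\xi+\ri\epsilon)$ is injective on $\R$, and
$\Psi(z)=\Phi(z)+\epsilon/\im z$ equals $1$ on its range. The formula
\[
\Psi(\kappa z)=\frac{a}{\kappa^2|z|^2}
+\int_\R\frac{|u|k(\kappa u)}{|z-u|^2}\,\dd u+\frac{\epsilon}{\kappa\im z}
\]
gives (a). Condition (b) holds for $\Phi$ as before, and for
$\epsilon/\im z$ by \eqref{concave}. Now $h/\pi$ is the Poisson
integral of $\nu$ at height $\epsilon$. It vanishes at $\pm\infty$, so
it has a maximum, and by Lemma~\ref{key} it is a unimodal density. Let
$\epsilon\downarrow0$.
\end{proof}

\section{The limit $\alpha\downarrow0$}\label{small}

\begin{proposition}
As $\alpha\downarrow0$ we have
$\alpha^{-1}f_\alpha(\xi)\to\xi^{-1}\e^{-\xi}$ for every $\xi>0$, and
$\alpha^{-1}\int\xi^p\,\nu_\alpha(\dd\xi)\to(p-1)!$ for every integer
$p\ge1$.
\end{proposition}

\begin{proof}
The first assertion is contained in Proposition~\ref{tail}. The second
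follows by dominated convergence from two bounds. For $\xi>s_\alpha$,
formula \eqref{H} gives $\xi/F(\xi)=1+\alpha g(F(\xi))$. As
$-\frac1\pi\im g$ is the Poisson integral of a function bounded by $1$,
we get $\xi f_\alpha(\xi)\le\alpha$. Next let $\alpha\le1$, $\xi\ge5$
and $F(\xi)=x+\ri y$. Then $x\ge\xi-2\ge3$ by \eqref{bounded}, so
$y\le2\pi\alpha x\e^{-x}$ by Lemma~\ref{estimate}. Hence
$f_\alpha(\xi)\le y/(\pi x^2)\le\alpha\e^{2-\xi}$.
\end{proof}

\begin{thebibliography}{BWZ}\small

\bibitem[BT]{BT} O.E.~Barndorff-Nielsen and S.~Thorbj{\o}rnsen,
\emph{Self-decomposability and L\'evy processes in free probability},
Bernoulli \textbf{8} (2002), 323--366.

\bibitem[BB]{BB} S.T.~Belinschi and H.~Bercovici, \emph{Partially
defined semigroups relative to multiplicative free convolution},
Int.\ Math.\ Res.\ Not.\ (2005), 65--101.

\bibitem[BP]{BP} H.~Bercovici and V.~Pata, \emph{Stable laws and
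domains of attraction in free probability theory}, with an appendix by
P.~Biane, Ann.\ of Math.\ \textbf{149} (1999), 1023--1060.

\bibitem[BV]{BV} H.~Bercovici and D.~Voiculescu, \emph{Free convolution
of measures with unbounded support}, Indiana Univ.\ Math.\ J.\
\textbf{42} (1993), 733--773.

\bibitem[BWZ]{BWZ} H.~Bercovici, J.-C.~Wang and P.~Zhong,
\emph{Superconvergence to freely infinitely divisible distributions},
arXiv:1510.03393.

\bibitem[Bi]{Bi} P.~Biane, \emph{On the free convolution with a
semi-circular distribution}, Indiana Univ.\ Math.\ J.\ \textbf{46}
(1997), 705--718.

\bibitem[EG]{EG} I.~Efraimidis and P.~Gumenyuk, \emph{Hyperbolic
convexity of holomorphic level sets}, arXiv:2411.10222.

\bibitem[ESS]{ESS} M.~Elin, D.~Shoikhet and T.~Sugawa, \emph{Geometric
properties of the nonlinear resolvent of holomorphic generators},
arXiv:1901.02142.

\bibitem[FHS]{FHS} U.~Franz, T.~Hasebe and S.~Schlei{\ss}inger,
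\emph{Monotone increment processes, classical Markov processes, and
Loewner chains}, arXiv:1811.02873.

\bibitem[GK]{GK} B.V.~Gnedenko and A.N.~Kolmogorov, \emph{Limit
Distributions for Sums of Independent Random Variables},
Addison-Wesley, 1968.

\bibitem[HaT]{HaT} U.~Haagerup and S.~Thorbj{\o}rnsen, \emph{On the
free Gamma distributions}, arXiv:1302.3738.

\bibitem[HS]{HS} T.~Hasebe and N.~Sakuma, \emph{Unimodality for free
L\'evy processes}, arXiv:1508.01285.

\bibitem[HeT]{HeT} T.~Hasebe and S.~Thorbj{\o}rnsen, \emph{Unimodality
of the freely selfdecomposable probability laws}, J.\ Theoret.\
Probab.\ \textbf{29} (2016), 922--940; arXiv:1309.6776.

\bibitem[So]{So} A.Yu.~Solynin, \emph{Hyperbolic convexity and the
analytic fixed point function}, Proc.\ Amer.\ Math.\ Soc.\
\textbf{135} (2007), 1181--1186.

\end{thebibliography}

\end{document}
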